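\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sk}{S_{\rm kin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title{Completeness of first order Ward identities in tensorial group field theories without closure constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tensorial group field theory the interactions have a large unitary symmetry, which the kinetic term breaks. The resulting Ward identities relate correlation functions without involving the couplings. It has been argued that, without closure constraint, the Laplacian produces further independent identities at second order. We correct this claim and determine all polynomial relations between correlation functions that hold for every invariant interaction, whatever their origin. Consider any rank $d\ge3$, any compact connected structure group and any finite cutoff on the indices. We prove that every such relation with at most $n$ legs is a finite algebraic combination of first order Ward identities with at most $n$ legs, and we count the correlation functions that remain independent. This completeness does not follow from the group law: it fails in rank two, and it fails in every rank $d\ge2$ when a soft closure constraint is added to the Abelian model.
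\end{abstract}

\tableofcontents

\section{Introduction}

Tensorial group field theories (TGFTs) are models of random discrete geometry. They combine the interactions of random tensors with a Laplacian kinetic term, which supplies a notion of scale and makes renormalization possible \cite{BGR}. The Laplacian also breaks the unitary invariance of the interactions, and Ward identities record this breaking. Identities of this kind were used for noncommutative matrix field theory in \cite{DGMR}, and were then extended to group and tensor fields \cite{BG,Sam,PS}. They serve to close Schwinger--Dyson equations \cite{Sam,PS} and to test truncations of the nonperturbative renormalization group \cite{LS}. In both uses it matters whether the known identities are all the identities.

For an Abelian model with closure constraint, second order Ward identities were found to follow from the first order ones \cite{LNS}. Kpera, Lahoche, Ousmane Samary and Yerima \cite{KLSY} reached the opposite conclusion for the $\mathrm U(1)$ model without closure constraint, cut off on a cube in momentum space. They attributed this anomaly to the kinetic term. Their conclusion cannot hold: the usual group argument, written out in Section~\ref{sec:comp}, applies at all orders and to every kinetic term. That argument, however, only concerns identities obtained by expanding a unitary change of variables. It leaves open the question behind \cite{KLSY}: is there any relation between correlation functions, valid for all invariant interactions, that cannot be obtained by differentiating, multiplying and adding first order Ward identities?

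We answer this question. For $d\neq2$ and a class of kinetic terms containing the Laplacian, there is no such relation (Theorem~\ref{thm:main}). In fact the correlation functions of actual models, up to any given number of legs, fill an open subset of the solution space of the first order identities. In rank two, or with a soft closure constraint, such relations do exist, already for the two-point function (Theorem~\ref{thm:fail}).

To our knowledge both theorems are new. The closest results are the following. P\'erez-S\'anchez \cite{PS} determined the full first order identity for tensor models. Morozov and Sifat \cite{MS} showed, for the Itzykson--Zuber model, that the Ward operators and their source derivatives generate the identities attached to polynomial changes of variables. Here no assumption is made on how a relation arises. Eynard \cite{Eyn} proved that all solutions of the loop equations of a matrix model with a fixed potential are contour integrals. Here the real integration domain is fixed and the interaction varies. Related generation problems for differential operators acting on invariants are treated in \cite{Sch,LeSt}. We borrow two ideas: reduction of the degree modulo the critical equations, as in the Griffiths--Dwork method \cite{Gri}, and a device for bounding ranks diagonal by diagonal, due to Roth \cite{Roth} and to Cubitt, Montanaro and Winter \cite{CMW}.

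\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prel} fixes the models and recalls the Ward operators and their composition law. Section~\ref{sec:main} studies the critical points of the kinetic action along unitary orbits and deduces the two theorems. Section~\ref{sec:concl} discusses consequences and limits.

\section{Preliminaries}\label{sec:prel}

This section sets up the notation and defines the identities that we classify. Its arguments are standard.

\subsection{Definition of the models}

Let $\mathbf G$ be a nontrivial compact connected Lie group with a bi-invariant metric. Let $\cV_0,\cV_1,\dots$ be the eigenspaces of its Laplacian in increasing order; we call them \emph{shells}. For a cutoff $\Lambda\ge1$, put $\cV=\cV_0\oplus\dots\oplus\cV_\Lambda$ and $N=\dim\cV$. The shell $\cV_0$ consists of the constants. Moreover $\dim\cV_1\ge2$: otherwise translations would act on $\cV_1$ by a real character, which is trivial by connectedness, and $\cV_1$ would consist of constants. Hence $N\ge3$.

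Choose an orthonormal eigenbasis $(e_p)$ of $\cV$, labeled by $N$ consecutive integers, \emph{whose first and last vectors lie in the same shell}. We write $|p|$ for the index of the shell containing $e_p$. For $\mathbf G=\mathrm U(1)$ we take the Fourier basis with $-\Lambda\le p\le\Lambda$. Then $|p|$ is the absolute value, and the cutoff is the one of \cite[Section 3.2]{KLSY}.

A field of rank $d$ is a vector $\varphi\in\cH=\cV^{\otimes d}$, with components $\varphi_{\bm p}$, $\bm p=(p_1,\dots,p_d)$. The group $\UU=\mathrm U(N)^d$ acts by $U=U_1\otimes\dots\otimes U_d$. With $\bar\varphi\cdot\psi=\sum_{\bm p}\bar\varphi_{\bm p}\psi_{\bm p}$, the kinetic action is $\Sk=\bar\varphi\cdot K\varphi$, where $K$ is positive definite. We call $K$ \emph{monotone} if it is diagonal with entries
\begin{equation}
K(\bm p)=\omega(|p_1|,\dots,|p_d|),
\end{equation}
where $\omega$ is strictly increasing in each argument. This covers the massive Laplacian on $\mathbf G^d$ and every positive strictly increasing function of it. In particular it covers the smoothly regularized kernel of \cite{KLSY} restricted to a cube.

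An interaction $V$ is \emph{admissible} if it is a real $\UU$-invariant polynomial that is bounded below. It is thus a stable real-valued combination of tensorial invariants, connected or not. The generating functional is
\begin{equation}
Z[J,\bar J]=e^{W[J,\bar J]}=\int d\varphi\,d\bar\varphi\;e^{-V}\cE,
\qquad \cE=e^{-\Sk+\bar J\cdot\varphi+\bar\varphi\cdot J},
\end{equation}
and $\langle\,\cdot\,\rangle_V$ is the normalized expectation at zero source.

Let $R=\C[\varphi,\bar\varphi]$. Let $R_n$ be its homogeneous part of degree $n$, and $R_{\le n}$ its part of degree at most $n$. The moments with at most $n$ legs are coordinates on the affine space
\begin{equation}
\mathcal L_n=\{\ell:R_{\le n}\to\C\ \text{linear},\ \ell(1)=1\}.
\end{equation}
So are the connected correlation functions with at most $n$ legs, since the moment--cumulant relations are an invertible polynomial change of variables.

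A \emph{universal identity} with at most $n$ legs is a polynomial function on $\mathcal L_n$ that vanishes at $\langle\,\cdot\,\rangle_V$ for every admissible $V$. Its coefficients may depend on $K$ and $\Lambda$ in any way.

\subsection{First order Ward identities}

For $B=(B_1,\dots,B_d)\in\mathfrak g=\mathfrak{gl}_N(\C)^d$, we also write $B$ for the operator $\sum_c1\otimes\dots\otimes B_c\otimes\dots\otimes1$ on $\cH$. Let $X_B$ be the vector field with $X_B\varphi=B\varphi$ and $X_B\bar\varphi=-\bar\varphi B$. It is complex linear in $B$, and for anti-Hermitian $B$ it generates $\varphi\mapsto e^{\epsilon B}\varphi$. Put
\begin{equation}
Q_B=X_B\Sk=\bar\varphi\cdot[K,B]\varphi .
\end{equation}
Then $X_B\cE=y_B\cE=\hat W_B\cE$, where $y_B=-Q_B+\bar J\cdot B\varphi-\bar\varphi\cdot BJ$ and
\begin{equation}
\hat W_B=-\partial_J\cdot[K,B]\,\partial_{\bar J}+\bar J\cdot B\,\partial_{\bar J}-(BJ)\cdot\partial_J .
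\end{equation}
Since $X_B$ preserves $V$ and the Lebesgue measure,
\begin{equation}\label{eq:ward}
\boxed{\hat W_BZ=0\qquad(B\in\mathfrak g).}
\end{equation}
For a matrix unit acting on one color, this is equation (2.30) of \cite{KLSY}.

For $h\in R$ we have $h(\partial_{\bar J},\partial_J)\hat W_B\cE=X_B(h\cE)$. The Taylor coefficients of \eqref{eq:ward} at zero source are therefore the relations
\begin{equation}\label{eq:hier}
\langle D_Bh\rangle_V=0,\qquad D_Bh=X_Bh-Q_Bh .
\end{equation}
Let $\cW\subset R$ be the span of all $D_Bh$. By the same computation, for a linear form $\ell$ on $R$, the formal series $\ell(e^{\bar J\cdot\varphi+\bar\varphi\cdot J})$ solves \eqref{eq:ward} if and only if $\ell(\cW)=0$.

Suppose now that $K$ is monotone. The connected subgroup $\LL=\big(\prod_j\mathrm U(\cV_j)\big)^d$ of $\UU$ preserves $\Sk$. Write $\mathfrak g=\fl\oplus\fm$, where $\fl$ is the complexified Lie algebra of $\LL$ and
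\begin{equation}
\fm=\{B:\ (B_c)_{qp}=0\text{ whenever }|q|=|p|\}.
\end{equation}
For $B\in\fl$ we have $D_B=X_B$, and \eqref{eq:hier} is a selection rule. For $B\in\fm$ it relates moments whose numbers of legs differ by two. The first order identities with at most $n$ legs, and their solutions, are
\begin{equation}
\cW_n=D_\fl R_{\le n}+D_\fm R_{\le n-2},\qquad
\cA_n=\{\ell\in\mathcal L_n:\ \ell(\cW_n)=0\}.
\end{equation}
The space $\cW_n$ is stable under complex conjugation, because $\overline{D_Bh}=D_{-B^\dagger}\bar h$. Hence $\cA_n$ is the complexification of the real affine space $\cA_n^\R$ of those solutions that are real on real polynomials.

\subsection{Composition of Ward operators}\label{sec:comp}

Here $K$ is arbitrary. The operators $X_A$ and $\hat W_B$ act on different variables, so they commute, and $X_AX_B\cE=\hat W_B\hat W_A\cE$. A differential operator in the sources is determined by its action on the exponentials $\cE$. Since $[X_A,X_B]=-X_{[A,B]}$, we obtain
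\begin{equation}
[\hat W_A,\hat W_B]=\hat W_{[A,B]},\qquad X_B^{\,r}\cE=\hat W_B^{\,r}\cE .
\end{equation}
The term of order $\epsilon^r$ in the variation of $Z$ under $\varphi\mapsto e^{\epsilon B}\varphi$ is thus $\hat W_B^{\,r}Z/r!$. It vanishes on every solution of \eqref{eq:ward}. At second order the insertion is
\begin{equation}\label{eq:second}
\tfrac12\Big(y_B^2-\bar\varphi\cdot[[K,B],B]\varphi+\bar J\cdot B^2\varphi+\bar\varphi\cdot B^2J\Big)\cE=\tfrac12\hat W_B^{\,2}\cE .
\end{equation}
This includes the terms that mix two colors, since $B$ may act on several colors at once.

Equation \eqref{eq:second} contradicts the main claim of \cite{KLSY}. One source of the discrepancy is visible in $y_B^2$. This square contains two independent sums over the spectator indices $\bm p_{\perp}$, whereas the coefficients $W_{11}$ and $\widetilde W_{11}$ of \cite[Section 3.1]{KLSY} use the same spectator indices in both factors.

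\section{Universal identities of arbitrary order}\label{sec:main}

We first show that a linear universal identity is the same thing as a vanishing integral over unitary orbits. At large fields these integrals concentrate where the $Q_B$ vanish. We then prove that the $Q_B$ generate a prime ideal, and that the points of concentration are Zariski dense in its zero set. Completeness follows by induction on the number of legs. The last subsection gives the counterexamples.

\subsection{Reduction to orbit integrals}

For $f\in R$ define, with the normalized Haar measure,
\begin{equation}
F_f(\varphi)=\int_\UU dU\,f(U\varphi)\,e^{-\Sk(U\varphi)} .
\end{equation}

\begin{lemma}\label{lem:orbit}
For any $K$ and any $f\in R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\langle f\rangle_V=0$ for every admissible $V$;
\item[(b)] there is an admissible $V$ such that $\langle fP\rangle_V=0$ for every real invariant polynomial $P$;
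\item[(c)] $F_f$ vanishes identically.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). The interaction $V_g=V+gP+(gP)^2$ satisfies $V_g\ge\inf V-\frac14$ for all real $g$. We may therefore differentiate $\int fe^{-\Sk-V_g}=0$ under the integral at $g=0$, which gives (b).

Let $h\in R$ and let $h^\natural$ be its average over $\UU$. Invariance of $V$ and of the measure gives
\begin{equation}\label{eq:avg}
\int d\varphi\,d\bar\varphi\;h\,F_f\,e^{-V}=\int d\varphi\,d\bar\varphi\;h^\natural f\,e^{-\Sk-V}.
\end{equation}
Under (b), applied to the real and imaginary parts of $h^\natural$, all moments of $F_fe^{-V}$ vanish. This continuous function has Gaussian decay. Its Fourier transform is then entire with vanishing Taylor series, which proves (c). Finally, (c) implies (a) by \eqref{eq:avg} with $h=1$.
\end{proof}

By \eqref{eq:hier}, every element of $\cW$ has these three properties.

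\subsection{Computation of the critical variety}

In this subsection $K$ is monotone and $d\ge3$. Put $M=N^d$ and $\mu=\dim_\C\fm$. Fix a basis $T_1,\dots,T_\mu$ of $\fm$ made of anti-Hermitian elements, so that the polynomials $Q_\alpha=Q_{T_\alpha}$ are real. Regarding $\varphi$ and $\bar\varphi$ as independent, define
\begin{equation}
I=(Q_1,\dots,Q_\mu)\subset R,\qquad Y=\{Q_1=\dots=Q_\mu=0\}\subset\C^{2M}.
\end{equation}
For the Laplacian, these equations say that the one-color reduced density matrices of $\varphi$ are block diagonal, as in the higher order singular value decomposition \cite{DDV}. All dimensions in this subsection are complex.

For $B\in\fm$, a color $c$ and an integer $k\ne0$, the \emph{diagonal} $(c,k)$ of $B$ is the list of entries $b^{c,k}_p=(B_c)_{p+k,p}$. The only entries of $[K,B]$ that can be nonzero are
\begin{equation}\label{eq:entries}
[K,B]_{\bm p+k\bm 1_c,\;\bm p}=\big(K(\bm p+k\bm 1_c)-K(\bm p)\big)\,b^{c,k}_{p_c},
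\end{equation}
where $\bm 1_c$ is the $c$-th unit vector of $\mathbb Z^d$. By monotonicity, the prefactor is nonzero whenever $b^{c,k}_{p_c}\ne0$.

The diagonals with $k=\pm(N-1)$ vanish on $\fm$, by our ordering of the basis. So at most $\nu=2d(N-2)$ diagonals can be nonzero. The hypothesis $d\ge3$ enters through the inequality
\begin{equation}\label{eq:key}
\nu=2d(N-2)<N^{d-1}.
\end{equation}
For $d=3$ it reads $(N-3)^2+3>0$. Raising $d$ by one multiplies the left side by $(d+1)/d<N$, so it holds for all $d\ge3$.

\begin{lemma}\label{lem:rank}
For each integer $r\ge0$, the cone
\[
\Sigma_r=\{B\in\fm:\ \rk[K,B]<(r+1)N^{d-1}\}
\]
has dimension at most $r\nu$. In particular $\Sigma_0=\{0\}$.
\end{lemma}

\begin{proof}
Let $B\ne0$ and pick $c$ with $B_c\ne0$. Reversing the order of the labels if necessary, we may assume that $B_c$ has a nonzero diagonal with $k>0$. Take the largest such $k$, and let $\mathcal S=\{p:b^{c,k}_p\neq0\}$.

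Consider the square submatrix of $[K,B]$ with columns $\bm p$ and rows $\bm q+k\bm 1_c$, where $p_c,q_c\in\mathcal S$. We read its entries from \eqref{eq:entries}. If $q_c>p_c$, the entry vanishes because $k$ is maximal. If $q_c=p_c$, the entry is nonzero exactly when $\bm q=\bm p$. The submatrix is thus block triangular with invertible diagonal blocks, and
\begin{equation}\label{eq:rank}
\rk[K,B]\ge(\#\mathcal S)\,N^{d-1}.
\end{equation}

Following \cite{Roth,CMW}, let $\mathcal C_r\subset\fm$ be the subspace defined by
\[
\sum_pp^{\,j}\,b^{c,k}_p=0\qquad\text{for }0\le j<r\text{ and all }(c,k).
\]
Its codimension is at most $r\nu$. By the Vandermonde determinant, a nonzero diagonal of an element of $\mathcal C_r$ has at least $r+1$ nonzero entries. Then \eqref{eq:rank} gives $\Sigma_r\cap\mathcal C_r=\{0\}$. A Zariski closed cone that meets a linear subspace only at the origin has dimension at most the codimension of that subspace.
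\end{proof}

We use the following standard facts \cite[Chapters 10, 17, 18]{Eis}. Each component of the zero set of $\mu$ homogeneous polynomials has codimension at most $\mu$. If the codimension equals $\mu$, the Koszul complex of these polynomials resolves the quotient ring, and their ideal has no embedded primes. In that case the ideal is radical as soon as their differentials are independent on a dense subset of the zero set.

\begin{lemma}\label{lem:prime}
The variety $Y$ is irreducible of codimension $\mu$, and $I$ is prime.
\end{lemma}

\begin{proof}
Let $\Gamma=\{(B,\varphi):\ B\in\fm\setminus\{0\},\ [K,B]\varphi=0\}$. Over $\Sigma_r\setminus\Sigma_{r-1}$, with $r\ge1$, its fibers have dimension at most $M-rN^{d-1}$. By Lemma~\ref{lem:rank} and \eqref{eq:key},
\[
\dim\Gamma\le\max_{r\ge1}\big(r\nu+M-rN^{d-1}\big)\le M-1 .
\]
Let $H_j$ be the set of $\varphi$ for which the linear map $B\mapsto[K,B]\varphi$ on $\fm$ has a kernel of dimension $j$. Projecting $\Gamma$ to $\varphi$ gives $\dim H_j\le M-1-j$ for $j\ge1$. In particular $H_0$ is open and dense.

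Over $\varphi\in H_j$, the equations of $Y$ are linear in $\bar\varphi$ and have rank $\mu-j$. For $j\ge1$, the part of $Y$ over $H_j$ therefore has dimension at most
\[
(M-1-j)+(M-\mu+j)=2M-\mu-1 .
\]
Every component of $Y$ has dimension at least $2M-\mu$, so the part of $Y$ over $H_0$ is dense in $Y$. That part is a vector bundle of rank $M-\mu$ over $H_0$, hence irreducible of dimension $2M-\mu$. On it the $\bar\varphi$-gradients $[K,T_\alpha]\varphi$ of the $Q_\alpha$ are independent. So $I$ is radical, and therefore prime.
\end{proof}

\subsection{Minimum of the kinetic action along an orbit}

We keep the same hypotheses. The function $s_\varphi(U)=\Sk(U\varphi)$ descends to the compact manifold $\LL\backslash\UU$. The map $x\mapsto\LL\exp(\sum_\alpha x_\alpha T_\alpha)$, $x\in\R^\mu$, is a chart near the identity coset $o$. Thus $o$ is a critical point of $s_\varphi$ exactly when all $Q_\alpha(\varphi)$ vanish.

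\begin{lemma}\label{lem:min}
Let $\varphi_0=\sum_p\eta^{|p|}e_p^{\otimes d}$. For small $\eta>0$, the coset $o$ is the unique global minimum of $s_{\varphi_0}$, and it is nondegenerate.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projector of $\cV$ onto the shells of index at least $j$. For $1\le j\le\Lambda$ define, with Hilbert--Schmidt norms,
\[
\theta_{c,j}^2=\tr\Pi_j-\tr(\Pi_jU_c\Pi_jU_c^\dagger)=\|\Pi_jU_c(1-\Pi_j)\|_2^2=\|(1-\Pi_j)U_c\Pi_j\|_2^2 .
\]
Put $\theta_j^2=\sum_c\theta_{c,j}^2$, $\theta_0=0$, and $\Xi(U)=\sum_{j=1}^\Lambda\eta^{2j-2}\theta_j^2$. The function $\Xi$ vanishes only on $\LL$. Its Hessian at $o$ is positive definite, since $\theta_{c,j}^2(e^B)=\|\Pi_jB_c(1-\Pi_j)\|_2^2+O(\|B\|^3)$ for anti-Hermitian $B\in\fm$. It suffices to bound $s_{\varphi_0}(U)-s_{\varphi_0}(1)$ below by a positive multiple of $\Xi$.

Let $\delta>0$ be the smallest increase of $\omega$ when one argument is raised by one, and write
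\[
K(\bm p)=\delta\sum_c|p_c|+K'(\bm p).
\]
Then $K'$ is positive and nondecreasing in each $|p_c|$. Let $\beta$ be its maximum. Write $\varphi_0=\sum_i\eta^i\chi_i$ with $\chi_i=\sum_{|p|=i}e_p^{\otimes d}$. We estimate three contributions to $s_{\varphi_0}(U)-s_{\varphi_0}(1)$.

\emph{The additive part.} Multiplication by $|p|$ is the operator $\sum_{j\ge1}\Pi_j$. The reduced density matrix of $U\varphi_0$ on color $c$ is $U_c\rho\,U_c^\dagger$, where
\[
\rho=\mathrm{diag}(\eta^{2|p|})=1-(1-\eta^2)\sum_{i\ge1}\eta^{2i-2}\Pi_i .
\]
This part therefore contributes
\[
\delta(1-\eta^2)\sum_{c}\sum_{i,j\ge1}\eta^{2i-2}\Big[\tr(\Pi_j\Pi_i)-\tr(\Pi_jU_c\Pi_iU_c^\dagger)\Big].
\]
Each bracket is nonnegative, because $\tr(\Pi_j\Pi_i)$ is the smaller of the two ranks. Keeping only $i=j$, the contribution is at least $\delta(1-\eta^2)\,\Xi$.

\emph{Terms of $K'$ within one shell.} Let $\beta_i\le\beta$ be the value of $K'$ when all $|p_c|=i$, so that $K'\chi_i=\beta_i\chi_i$. As operators,
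\[
K'\ge\beta_i\,\Pi_i^{\otimes d}\ge\beta_i\Big(1-\sum_c(1-\Pi_i)^{(c)}\Big),
\]
where the superscript indicates the color. Moreover
\[
\|(1-\Pi_i)^{(c)}U\chi_i\|^2=\sum_{|p|=i}\|(1-\Pi_i)U_ce_p\|^2,
\]
and the sum of these quantities over $c$ is at most $\theta_i^2$. Hence $\overline{U\chi_i}\cdot K'U\chi_i\ge\bar\chi_i\cdot K'\chi_i-\beta\theta_i^2$. With their weights $\eta^{2i}$, these terms contribute at least $-\beta\eta^2\,\Xi$.

\emph{Terms of $K'$ between different shells.} These vanish at $U=1$. For $|p|=i<|q|$,
\[
\Big|\overline{Ue_p^{\otimes d}}\cdot K'Ue_q^{\otimes d}\Big|\le\beta\prod_c\sigma_c,
\qquad\sigma_c=\sum_{m}\big|(U_c)_{mp}(U_c)_{mq}\big| .
\]
The Cauchy--Schwarz inequality gives $\sigma_c\le1$. Applied separately to $|m|>i$ and $|m|\le i$, it also gives $\sigma_c\le2\theta_{c,i+1}$. Using the second bound on two colors and the first on the others, we get $\prod_c\sigma_c\le4\theta_{1,i+1}\theta_{2,i+1}\le2\theta_{i+1}^2$. The weight of this term is $\eta^{|p|+|q|}\le\eta^{2i+1}$, and there are fewer than $N^2$ ordered pairs of labels in different shells. These terms contribute at least $-2\beta N^2\eta\,\Xi$.

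Altogether,
\[
s_{\varphi_0}(U)-s_{\varphi_0}(1)\ge\big[\delta(1-\eta^2)-\beta\eta^2-2\beta N^2\eta\big]\,\Xi(U),
\]
and the bracket is positive for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:dense}
There is a set $\Omega\subset\cH$ such that:
\begin{enumerate}
\item[(a)] for $\varphi\in\Omega$, the minimum of $s_\varphi$ on $\UU$ is attained exactly on $\LL$;
\item[(b)] every $h\in R$ that vanishes on $\Omega$ belongs to $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $\varphi$ in a small neighborhood of $\varphi_0$ at which all $Q_\alpha$ vanish, with $\bar\varphi$ the complex conjugate of $\varphi$. It contains $\varphi_0$. By Lemma~\ref{lem:min} and continuity, for $\varphi$ near $\varphi_0$ the function $s_\varphi$ is strictly convex on a fixed coordinate ball around $o$, and exceeds $s_\varphi(o)$ outside that ball. For $\varphi\in\Omega$ the point $o$ is critical. This proves (a).

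The Hessian of $s_{\varphi_0}$ at $o$ is the matrix $(X_{T_\alpha}Q_{\alpha'})(\varphi_0)$. Since it is invertible, the real polynomials $Q_\alpha$ have independent differentials at $\varphi_0$. Take real linear coordinates on $\cH=\R^{2M}$, whose complexification is the space $\C^{2M}$ containing $Y$. By the implicit function theorem, $Y$ is near $\varphi_0$ the graph of a holomorphic map of $2M-\mu$ of these coordinates, and this map is real on real arguments. A polynomial that vanishes on $\Omega$ vanishes on the real part of the graph, hence on a neighborhood of $\varphi_0$ in $Y$. By Lemma~\ref{lem:prime} it vanishes on all of $Y$ and lies in $I$.
\end{proof}

\subsection{Completeness of first order Ward identities}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $K$ be monotone, $d\ne2$, $\Lambda\ge1$ and $n\ge0$.
\begin{enumerate}
\item[(i)] A polynomial $f\in R_{\le n}$ satisfies $\langle f\rangle_V=0$ for all admissible $V$ if and only if $f\in\cW_n$.
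\item[(ii)] As $V$ ranges over the admissible interactions, the restrictions of $\langle\,\cdot\,\rangle_V$ to $R_{\le n}$ form a nonempty open subset of $\cA_n^\R$.
\item[(iii)] The universal identities with at most $n$ legs are exactly the elements of the ideal generated by the first order Ward identities $\ell\mapsto\ell(w)$, $w\in\cW_n$.
\item[(iv)] Let $a_0=1$, and let $a_n=\dim\cA_n-\dim\cA_{n-1}$ be the number of new independent correlation functions with $n$ legs. For $d\ge3$ and $0<t<1$,
\begin{equation}\label{eq:count}
\sum_{n\ge0}a_nt^n=\int_\LL dU\;\frac{\det_\fm(1-t^2\,\mathrm{Ad}\,U)}{|\det_\cH(1-tU)|^2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i) for $d\ge3$.} One direction is \eqref{eq:hier}. For the other we use induction on $n$, the case $n=0$ being trivial.

Since $\LL$ is compact and connected, $R_{\le n}$ is the direct sum of its $\LL$-invariants and of $X_\fl R_{\le n}\subset\cW_n$. We may thus assume that $f$ is $\LL$-invariant. Let $f_n$ be its homogeneous part of degree $n$, and let $\varphi\in\Omega$. Lemma~\ref{lem:orbit} gives $F_f(\lambda\varphi)=0$ for all $\lambda>0$, that is,
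\[
\int_\UU\lambda^{-n}f(\lambda U\varphi)\,d\pi_\lambda(U)=0,
\qquad d\pi_\lambda(U)=\frac{e^{-\lambda^2s_\varphi(U)}\,dU}{\int_\UU e^{-\lambda^2s_\varphi}} .
\]
As $\lambda\to\infty$, the integrand tends uniformly to $f_n(U\varphi)$, which equals $f_n(\varphi)$ on $\LL$. By Lemma~\ref{lem:dense}(a), the mass of $\pi_\lambda$ outside any neighborhood of $\LL$ tends to zero. Hence $f_n(\varphi)=0$.

Lemma~\ref{lem:dense}(b) now gives $f_n=\sum_\alpha Q_\alpha h_\alpha$ with $h_\alpha\in R_{n-2}$, where $R_{-1}=0$. The polynomial
\begin{equation}\label{eq:reduce}
f+\sum_\alpha D_{T_\alpha}h_\alpha=f-f_n+\sum_\alpha X_{T_\alpha}h_\alpha
\end{equation}
has degree at most $n-1$, and its expectation vanishes for all admissible $V$. By induction it lies in $\cW_{n-1}$. Therefore $f\in\cW_n$.

\emph{Part (i) for $d=1$.} The $\LL$-invariants are the polynomials in $u_j=\sum_{|p|=j}\bar\varphi_p\varphi_p$. For $|p|\ne|q|$, the product $\bar\varphi_q\varphi_p$ is of the form $Q_B$ with $B\in\fm$. So $u_iu_j$ lies in the ideal of the $Q_B$ when $i\ne j$. Proceeding down from degree $n$, we average over $\LL$ and remove the mixed monomials of top degree as in \eqref{eq:reduce}. Modulo $\cW_n$, this brings $f$ to the form $c+\sum_{j}\sum_{r\ge1}c_{jr}u_j^r$. For $V=z\,\bar\varphi\cdot\varphi$ with $z>0$, and with $N_j=\dim\cV_j$, its expectation is
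\[
c+\sum_{j,r}c_{jr}\,\frac{N_j(N_j+1)\cdots(N_j+r-1)}{(\omega(j)+z)^r}.
\]
The $\omega(j)$ are distinct. This rational function of $z$ therefore vanishes only if $c$ and all $c_{jr}$ are zero.

\emph{Part (ii).} The interaction $V=0$ is admissible, so the set is nonempty. Fix any admissible $V$. The tangent space $E$ of $\cA_n^\R$ consists of the real linear forms on $R_{\le n}$ that vanish on $\cW_n+\C1$. For a real invariant polynomial $P$, put
\[
\tau_P(f)=\langle f\rangle_V\langle P\rangle_V-\langle fP\rangle_V
=\frac{d}{dg}\Big|_{g=0}\langle f\rangle_{V+gP+(gP)^2}.
\]
Then $\tau_P\in E$. Suppose that $\tau_P(f)=0$ for all $P$. Then $f-\langle f\rangle_V$ has property (b) of Lemma~\ref{lem:orbit}, so it lies in $\cW_n$ by (i). This shows that the $\tau_P$ span $E$.

Choose $P_1,\dots,P_m$ such that the $\tau_{P_i}$ form a basis of $E$, and set
\[
V_g=V+\sum_ig_iP_i+\Big(\sum_ig_iP_i\Big)^2,\qquad g\in\R^m .
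\]
These interactions are admissible and uniformly bounded below. The map $g\mapsto\langle\,\cdot\,\rangle_{V_g}\in\cA_n^\R$ is thus smooth, and its differential at $0$ is invertible. By the inverse function theorem, its image contains a neighborhood of $\langle\,\cdot\,\rangle_V$.

\emph{Part (iii).} By (ii), a universal identity vanishes on a nonempty open subset of $\cA_n^\R$, hence on $\cA_n$. The ideal of an affine subspace is generated by its defining affine equations. The converse follows from \eqref{eq:hier}.

\emph{Part (iv).} Part (i) implies
\begin{equation}\label{eq:strict}
\cW_n\cap R_{\le n-1}=\cW_{n-1}.
\end{equation}
The degree $n$ parts of the elements of $\cW_n$ form the space $X_\fl R_n+I_n$, with $I_n=I\cap R_n$. Hence
\[
a_n=\dim R_n/(X_\fl R_n+I_n)=\dim\,(R_n/I_n)^\LL .
\]
By Lemma~\ref{lem:prime}, the Koszul complex $R\otimes\bigwedge^\bullet\fm$ of the map $B\mapsto Q_B$ resolves $R/I$. It is $\LL$-equivariant, with $\fm$ in degree two. The graded character of $R/I$ is therefore the integrand of \eqref{eq:count}, and averaging over $\LL$ counts the invariants.
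\end{proof}

For example, \eqref{eq:count} gives $a_2=\dim\mathrm{End}(\cH)^\LL-\dim\fm^\LL=(\Lambda+1)^d$. The two-point function is diagonal and depends only on the shells of its indices, and its $(\Lambda+1)^d$ values obey no universal relation among themselves.

The identities of \cite{KLSY} are written at nonzero source. The theorem covers that form as well.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, let $\mathcal F$ be a polynomial in $J$, $\bar J$ and the derivatives of $W$ of positive order. Suppose that $\mathcal F$ vanishes identically for every admissible $V$. Then each Taylor coefficient of $\mathcal F$ at zero source lies in the ideal of the first order Ward identities. In particular, $\mathcal F$ vanishes on every formal series $W$ such that $e^W$ solves \eqref{eq:ward}.
\end{corollary}

\begin{proof}
Each Taylor coefficient is a polynomial in finitely many connected correlation functions, and it is a universal identity. Apply (iii).
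\end{proof}

\subsection{Lack of completeness in rank two and with a soft closure constraint}

The composition law of Section~\ref{sec:comp} holds for all $d$ and $K$, but Theorem~\ref{thm:main} does not. Consider the following two models, each with a multi-index $\bm a$ and a quadratic observable $f$.
\begin{enumerate}
\item[(A)] \emph{Rank two.} Let $d=2$ and let $K$ be monotone with $K(p,q)=K(q,p)$, for instance the massive Laplacian. Take $\bm a=(a_1,a_2)$ with $|a_1|=1$ and $|a_2|=0$, and put $f=\bar\varphi_{a_1a_2}\varphi_{a_1a_2}-\bar\varphi_{a_2a_1}\varphi_{a_2a_1}$.
\item[(B)] \emph{Soft closure constraint.} Let $\mathbf G=\mathrm U(1)$, $d\ge2$, and
\[
K(\bm p)=\bm p^2+m^2+\kappa\,(p_1+\dots+p_d)^2,\qquad m,\kappa>0 .
\]
Take $\bm a=(\Lambda,\dots,\Lambda)$ and $f=\bar\varphi_{\bm a}\varphi_{\bm a}-\bar\varphi_{-\bm a}\varphi_{-\bm a}$.
\end{enumerate}
As $\kappa\to\infty$, the propagator of (B) tends to that of the model with closure constraint.

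\begin{theorem}\label{thm:fail}
In both models, $\langle f\rangle_V=0$ for every admissible $V$. However, there is a linear form $\ell$ on $R$ with $\ell(1)=1$, $\ell(\cW)=0$ and $\ell(f)\ne0$. This universal identity is therefore not an algebraic consequence of Ward identities of any order, with any number of legs.
\end{theorem}

\begin{proof}
In (A), the matrix $\varphi$ and its transpose have the same singular values, so they lie in the same $\UU$-orbit. Transposition thus preserves every admissible $V$. In (B), the reflection $\bm p\mapsto-\bm p$ belongs to $\UU$, so it also preserves every admissible $V$. In each case the map preserves $\Sk$ and the measure, and changes the sign of $f$. Hence $\langle f\rangle_V=0$.

We next prove that $f\notin\cW$. Let $\mathcal O$ be the $\UU$-orbit of $e_{\bm a}=e_{a_1}\otimes\dots\otimes e_{a_d}$, with its invariant measure. It is the compact manifold of unit product tensors. Near $e_{\bm a}$ we parametrize it by
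\[
\varphi=e^{i\gamma}\bigotimes_c\frac{v_c}{\|v_c\|},\qquad v_c=e_{a_c}+\sum_{p\ne a_c}z_{c,p}\,e_p .
\]
Let $\bm a^{c,p}$ be $\bm a$ with $a_c$ replaced by $p$. Then $\Sk$ does not depend on $\gamma$, and
\[
\Sk=K(\bm a)+\sum_{c,p}\big(K(\bm a^{c,p})-K(\bm a)\big)\,\bar z_{c,p}z_{c,p}+O(\|z\|^4).
\]
In (B) all the coefficients are negative, and we let $C$ be the circle $\{e^{i\gamma}e_{\bm a}\}$. In (A) the vanishing coefficients are those with $c=1$ and $|p|=1$, and we let $C$ be the sphere $\LL e_{\bm a}$, to which these directions are tangent. In both cases $C$ is an orbit of a connected group preserving $\Sk$. It is therefore a connected critical manifold of $\Sk|_{\mathcal O}$ with nondegenerate normal Hessian. On $C$ we have $f\ge0$, and $f(e_{\bm a})=1$.

Choose a smooth function $\psi$ on $\mathcal O$ that equals $1$ near $C$ and whose support contains no critical point outside $C$. Suppose that $f=\sum_jD_{A_j}h_j$ with $A_j\in\mathfrak g$ and $h_j\in R$. In this polynomial identity, replace $(\varphi,\bar\varphi)$ by $(\zeta\varphi,\zeta\bar\varphi)$, where $\zeta^2=i\lambda$ and $\lambda>0$. With $h_j^\zeta=h_j(\zeta\varphi,\zeta\bar\varphi)$, we get
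\[
i\lambda\,f\,e^{-i\lambda\Sk}=\sum_jX_{A_j}\big(h_j^\zeta\,e^{-i\lambda\Sk}\big).
\]
The $X_{A_j}$ are complex combinations of measure-preserving vector fields on $\mathcal O$. Integration by parts gives
\begin{equation}\label{eq:osc}
i\lambda\int_{\mathcal O}\psi f\,e^{-i\lambda\Sk}=-\sum_j\int_{\mathcal O}(X_{A_j}\psi)\,h_j^\zeta\,e^{-i\lambda\Sk}.
\end{equation}

We apply the stationary phase theorems \cite[Section 7.7]{Hor} as $\lambda\to\infty$. On the right of \eqref{eq:osc}, the amplitudes are polynomial in $\zeta$ and supported away from the critical points. That side decays faster than any power of $\lambda$. Let $r$ be the codimension of $C$ in $\mathcal O$. The normal Hessian has constant signature on $C$, so the modulus of the left side is asymptotic to a positive constant times
\[
\lambda^{1-r/2}\int_Cf\,\big|\det\mathrm{Hess}_\perp\Sk\big|^{-1/2}.
\]
This integral is positive, a contradiction. Hence $f\notin\cW$.

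There is thus a linear form $\ell_0$ on $R$ with $\ell_0(\cW)=0$ and $\ell_0(f)=1$. The form $\ell=\ell_0+(1-\ell_0(1))\langle\,\cdot\,\rangle_{V=0}$ has the required properties. By Section~\ref{sec:comp}, its generating series also satisfies the Ward identities of all higher orders.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For the massive Laplacian without closure constraint, Theorems~\ref{thm:main} and~\ref{thm:fail} settle the question in every rank: the first order Ward identities generate all universal identities if and only if $d\ne2$. The suggestion of \cite{KLSY} that the kinetic term can create extra relations is correct for model (B). These relations come from a discrete symmetry, however, and no order of the expansion around the identity produces them.

The result also bears on approximation schemes. By \eqref{eq:strict}, any set of correlation functions that satisfies the first order identities with at most $n$ legs extends to a formal solution of the whole hierarchy. Identities with more legs thus impose no hidden condition on it. By Theorem~\ref{thm:main}(ii), if such a set is real and close enough to the correlation functions of some model, then it is exactly realized by a stable polynomial interaction.

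Our results have three limits. First, they hold at each finite cutoff, and we make no statement about the renormalized limit $\Lambda\to\infty$. Second, universality refers to all invariant interactions. A smaller family, such as the quartic melonic or the color-symmetric one, can satisfy further relations. Third, we have not determined a full set of generators for the universal identities of models (A) and (B), nor treated the strict closure constraint.

\end{document}
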